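\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\MM}[2]{\mathcal{M}_{\sim}^{#1,#2}}
\newcommand{\MZp}{\MM{Z}{p}}
\newcommand{\MZi}{\MM{Z}{\infty}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\define}[1]{\textbf{#1}}

\title{The Topology of $Z$-Gromov-Wasserstein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

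\begin{document}
\maketitle

\begin{abstract}
The $Z$-Gromov-Wasserstein $p$-distance compares probability spaces that carry a kernel with values in a separable metric space $Z$. For $p<\infty$, the resulting space of $Z$-networks is known to be separable and contractible, and to be complete when $Z$ is. This paper identifies its homeomorphism type. Suppose that $Z$ has at least two points. We prove that the space is an absolute retract if and only if $p<\infty$, and that it is homeomorphic to the Hilbert space $\ell^2$ if and only if $p<\infty$ and $Z$ is completely metrizable. We deduce that the space of metric measure spaces is homeomorphic to $\ell^2$, both for the Gromov-Wasserstein distances of finite order and for Gromov's box distance. The latter answers a question of Kazukawa, Nakajima and Shioya. For $p=\infty$ and compact $Z$, we show that the space of $Z$-networks is path-connected exactly when $Z$ is connected. For general $Z$, neither path-connectedness nor contractibility passes from $Z$ to this space, or back.
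\end{abstract}

\tableofcontents

\section{Introduction}

Many kinds of data, such as point clouds, weighted graphs and attributed graphs, consist of a set of nodes with some information attached to each pair of nodes. Since the nodes of two such objects are not labeled consistently, any comparison must search over ways of matching them. The Gromov-Wasserstein (GW) distance does this with couplings, for metric measure spaces \citep{memoli,sturm} and for real-valued kernels \citep{cm}. \citet{bmnn} unified many of its variants by letting the kernel take values in a metric space $(Z,d_Z)$. A \emph{$Z$-network} is a probability space $(X,\mu_X)$ with a kernel $\omega_X:X\times X\to Z$, and the \emph{$Z$-GW $p$-distance} is
\begin{equation}\label{eqn:gw}
\GW_p^Z(X,Y)=\frac12\inf_{\pi}\big\|d_Z\big(\omega_X(x,x'),\omega_Y(y,y')\big)\big\|_{L^p(\pi\otimes\pi)},
\end{equation}
where $\pi$ ranges over the couplings of $\mu_X$ and $\mu_Y$. They proved that \eqref{eqn:gw} defines a metric space $\MZp$, which is complete if and only if $Z$ is, and which is separable and contractible for $p<\infty$. They left open how path-connectedness and contractibility depend on $Z$ when $p=\infty$.

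These properties say little about the local structure of $\MZp$. The space is a quotient of an $L^p$ space by relabelings of the nodes, and networks with symmetries are singular points of the quotient. It is therefore not clear whether nearby networks can be interpolated in a continuous way, or even whether the space is locally contractible. The goal of this paper is to show that the singularities are topologically invisible when $p<\infty$, and that they destroy local contractibility when $p=\infty$.

\subsection{Main Contributions and Outline}

Recall that a metrizable space $M$ is an \emph{absolute retract} (AR) if every continuous map into $M$ from a closed subset of a metric space extends continuously to the whole space. Such a space is contractible and locally contractible. Our main result covers every exponent and every separable target.

\begin{theorem}\label{thm:main}
Let $Z$ be a separable metric space with at least two points, and let $p\in[1,\infty]$.
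\begin{enumerate}
\item $\MZp$ is an absolute retract if and only if $p<\infty$.
\item $\MZp$ is homeomorphic to $\ell^2$ if and only if $p<\infty$ and $Z$ is completely metrizable.
\end{enumerate}
\end{theorem}

Thus, for finite $p$, the spaces of unweighted directed networks ($Z=\{0,1\}$), of measure networks ($Z=\R$) and of networks with attributes in any Polish space are all homeomorphic to one another. The theorem contains the contractibility theorem of \citet{bmnn}, which is not used in the proof. We also obtain the following.

\begin{itemize}
\item The space of metric measure spaces is homeomorphic to $\ell^2$, for the GW $p$-distance with $p<\infty$ and for the box distance (Theorem~\ref{thm:mm}). This answers Question~5.1 of \citet{knsb}.
\item The space $\MZi$ is not locally contractible as soon as $Z$ has a non-isolated point (Theorem~\ref{thm:wild}).
\item For proper $Z$, the space $\MZi$ is path-connected if and only if each bounded subset of $Z$ lies in a compact connected subset (Theorem~\ref{thm:path}). It is contractible if $Z$ is contractible, or only pseudo-contractible (Theorem~\ref{thm:pseudo}).
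\item There is a complete contractible $Z$ for which $\MZi$ is disconnected (Example~\ref{ex:line}). This gives a negative answer to the path-connectivity question of \citet[Section 4.2.3]{bmnn}. There is also a compact $Z$ which is not path-connected, but for which $\MZi$ is contractible (Example~\ref{ex:spiral}). So path-connectedness of $Z$ is not necessary either, contrary to a remark made there without proof.
\end{itemize}

We do not obtain an exact criterion for the contractibility of $\MZi$; see Section~\ref{sec:discussion}.

Section~\ref{sec:background} collects definitions and tools. Section~\ref{sec:finite} proves Theorem~\ref{thm:main} for finite $p$, and Section~\ref{sec:mm} applies it to metric measure spaces. Section~\ref{sec:infty} treats $p=\infty$ and completes the proof of Theorem~\ref{thm:main}. Three technical lemmas are proved in Appendix~\ref{sec:appendix}.

\subsection{Related Work}

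The sequel by \citet{bmnn2} settles the geodesic questions of \citet{bmnn} and classifies curvature bounds for $\MZp$. It concerns metric geometry and is restricted to $p<\infty$. For metric measure spaces, \citet{knsa} proved that the box topology is contractible and locally path-connected, but not locally compact. To our knowledge, the AR property was not previously known for $\MZp$ or for the box topology.

The closest work is that of \citet{ishiki}, who recently proved that the Gromov-Hausdorff space of compact metric spaces is homeomorphic to $\ell^2$. Our proof for $p<\infty$ has the same overall plan as his. One approximates spectrally, removes the choice of eigenbasis by passing to an orbit space, and applies theorems of \citet{antonyan}, \citet{hanner} and \citet{tor}. The products with equilateral spaces in Section~\ref{sec:mm} also appear in his argument. His models are local and approximate continuous distance functions uniformly. Our kernels are only measurable, and their target has no linear structure. We use global models built from a single trace class operator, and then return to $Z$ by randomization.

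Spectral truncation as a symmetry-preserving approximation of kernels is due to \citet{szegedy}. The labeled analogue of Theorem~\ref{thm:main} is the theorem of \citet{bp} that the measurable maps from $[0,1]$ to a Polish space with at least two points form a copy of $\ell^2$, under convergence in measure. Our path construction for $p=\infty$ is related to the fact that the $\infty$-Wasserstein and weak topologies agree on fully supported measures on a connected compact space; see \citet[Proposition 2.2]{jacelon}.

\section{$Z$-Networks and Absolute Retracts}\label{sec:background}

\subsection{$Z$-Networks}

Throughout, $(Z,d_Z)$ is a nonempty separable metric space, not necessarily complete. Probability spaces are Polish, and kernels are Borel. For kernels on a probability space $(\Omega,\mu)$, put
\[
D_p(\omega,\omega')=\|d_Z(\omega,\omega')\|_{L^p(\mu\otimes\mu)}.
\]
Let $L^p(\Omega^2;Z)$ be the space of kernels at finite distance from the constants. A \define{$(Z,p)$-network} is a triple $(X,\omega_X,\mu_X)$ with $\omega_X\in L^p(X^2;Z)$. The \define{pullback} of a kernel $\omega$ by a measure-preserving map $\varphi$ is $\varphi^*\omega(x,x')=\omega(\varphi(x),\varphi(x'))$. Two networks are \define{weakly isomorphic} if they have pullbacks to one space that agree almost everywhere, and $\MZp$ is the set of weak isomorphism classes. We identify a point $z\in Z$ with the one-point network with kernel $z$. To avoid factors of two, we write
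\[
\dd=2\,\GW_p^Z.
\]

We use the following results of \citet[Theorems 26 and 29, Proposition 36, Section 4.2.2]{bmnn}. The infimum in \eqref{eqn:gw} is attained, and $\dd$ is a metric on $\MZp$. This space is complete if $Z$ is complete, and separable if $p<\infty$. For incomplete $Z$, these statements are applied in the completion. Two kernels on the same space satisfy $\dd\le D_p$, by the diagonal coupling.

\begin{lemma}[Common Realization]\label{lem:common}
Given networks $X,X_1,X_2,\dots$, there is a probability space $\Omega$ with measure-preserving maps to all of them, such that the pulled back kernels satisfy $D_p(\omega_j,\omega)=\dd(X_j,X)$ for all $j$.

Consequently, let $S$ and $M$ be metric spaces, and suppose that $F(\omega,s)\in M$ is defined for all network kernels $\omega$ and all $s\in S$. If $F$ is unchanged by pullbacks and is continuous on each $L^p(\Omega^2;Z)\times S$, then it induces a continuous map $\MZp\times S\to M$.
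\end{lemma}

\begin{proof}
Disintegrate an optimal coupling of $X$ and $X_j$ over $X$, and give $\Omega=X\times\prod_jX_j$ the measure under which the $X_j$-coordinates are conditionally independent with these laws. The second claim follows by realizing convergent sequences in this way. Constant sequences show that the induced map is well defined.
\end{proof}

\begin{lemma}[Change of Target]\label{lem:target}
Let $p,q<\infty$. Let $\theta:Z\to Z'$ be a continuous map of separable metric spaces with $d_{Z'}(\theta(z),z_0')^q\le C(1+d_Z(z,z_0)^p)$ for some $z_0,z_0',C$. Then $\omega\mapsto\theta\circ\omega$ is continuous from $L^p(\Omega^2;Z)$ to $L^q(\Omega^2;Z')$, and hence from $\MZp$ to $\MM{Z'}{q}$.
\end{lemma}

\begin{proof}
If $\omega_j\to\omega$ in $L^p$, then every subsequence has a further subsequence that converges almost everywhere, with $d_Z(\omega_j,z_0)$ dominated by a fixed $L^p$ function. Apply dominated convergence.
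\end{proof}

\subsection{Tools from Infinite-Dimensional Topology}

We rely on three published theorems.
\begin{itemize}
\item A nonempty convex subset of a normed space is an AR \citep{dugundji}.
\item Let a compact metrizable group $G$ act continuously on a metrizable space $C$. Suppose that every equivariant continuous map into $C$ from a closed invariant subset of a metrizable $G$-space extends equivariantly and continuously. Then $C/G$ is an AR \citep{antonyan}.
\item Let $M$ be a separable, completely metrizable AR. Suppose that, for every open cover $\mathcal U$ and every sequence of continuous maps $f_k$ from compact metric spaces into $M$, there are continuous maps $g_k$ which are $\mathcal U$-close to $f_k$ and whose images form a discrete family. Then $M$ is homeomorphic to $\ell^2$ \citep{tor,tor2}.
\end{itemize}

The next lemma is a form of the domination theorem of \citet{hanner}, and the one after it is a convenient way to apply Toru\'nczyk's theorem. Both are proved in Appendix~\ref{sec:appendix}.

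\begin{lemma}\label{lem:hanner}
Let $M$ be a metric space. Suppose that for each $n$ there are an AR $A_n$, continuous maps $\alpha_n:M\to A_n$ and $\beta_n:A_n\to M$, and a homotopy $H_n$ from $\id_M$ to $\beta_n\alpha_n$, such that
\begin{equation}\label{eqn:converge}
H_{n_j}(x_j,s_j)\to x\quad\text{whenever } x_j\to x,\ n_j\to\infty \text{ and } s_j\in[0,1].
\end{equation}
Then $M$ is an AR.
\end{lemma}

\begin{lemma}\label{lem:dap}
Let $(M,\dd)$ be a separable, completely metrizable AR. Suppose that there are continuous maps $\Pi_m:M\times(0,1]\to M$, for $m\ge1$, such that
\begin{enumerate}
\item $\dd(\Pi_m(x,t),x)\le t$, and
\item no sequence $\Pi_{m_j}(x_j,t_j)$ with $m_j\to\infty$ and $\inf_jt_j>0$ converges.
\end{enumerate}
Then $M$ is homeomorphic to $\ell^2$.
\end{lemma}

\section{The Homeomorphism Type for Finite $p$}\label{sec:finite}

We first prove the AR property when $p=2$ and the target is a Hilbert space. We then transfer it to all targets and all finite exponents, and finally verify the hypotheses of Lemma~\ref{lem:dap}.

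\subsection{Hilbert Space Targets}

Let $\Hil$ be a real separable Hilbert space.

\begin{proposition}\label{prop:hilbert}
$\MM{\Hil}{2}$ is an AR.
\end{proposition}

The strategy is to approximate a kernel by one of finite rank. A kernel of finite rank is a bilinear function of a random vector in $\R^n$, so it is described by the law of that vector and the bilinear function, up to a rotation. The relabeling group is thereby replaced by the compact group $\mathrm O(n)$.

For a bounded operator $A:L\to L'$ between Hilbert spaces and a tensor $\omega\in L\otimes L\otimes\Hil$, write
\[
A\cdot\omega=(A\otimes A\otimes I)\,\omega .
\]
Let $\mathcal P_2(\R^n)$ be the $2$-Wasserstein space. Our model space is
\[
C_n=\mathcal P_2(\R^n)\times(\R^n\otimes\R^n\otimes\Hil),
\]
on which $O\in \mathrm O(n)$ acts by $(\nu,B)\mapsto(O_*\nu,O\cdot B)$. The following lemma is proved in Appendix~\ref{app:orbit}.

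\begin{lemma}\label{lem:orbit}
$C_n/\mathrm O(n)$ is an AR.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hilbert}]
We apply Lemma~\ref{lem:hanner} with $A_n=C_n/\mathrm O(n)$. For a probability space $(\Omega,\mu)$, put $L=L^2(\mu)$, so that $L^2(\Omega^2;\Hil)=L\otimes L\otimes\Hil$.

\smallskip
\noindent{\it Step 1 (Spectral Truncation).}
Given $\omega$, define $T_1,T_2:L\to L^2(\mu;\Hil)$ by
\[
T_1g=\int\omega(x,\cdot)g(x)\,\mu(dx),\qquad T_2g=\int\omega(\cdot,x)g(x)\,\mu(dx).
\]
These operators depend linearly on $\omega$ and have Hilbert-Schmidt norm $\|\omega\|$. Hence $S_\omega=T_1^*T_1+T_2^*T_2$ is positive, has trace $2\|\omega\|^2$, and depends continuously on $\omega$ in the trace norm. Set
\[
\phi_n(t)=\min\{1,(nt-1)_+\},\qquad c_\omega=1+2\|\omega\|^2,\qquad A_{n,\omega}=\phi_n(S_\omega/c_\omega).
\]
Then $0\le A_{n,\omega}\le I$, and $A_{n,\omega}$ is continuous in $\omega$ in the operator norm. Its rank is less than $n$, because $S_\omega/c_\omega$ has trace less than $1$ and $\phi_n$ vanishes on $[0,1/n]$.

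A measure-preserving map $\Omega'\to\Omega$ induces an isometric embedding $J:L\to L'$, and the pullback of $\omega$ is $J\cdot\omega$. We have $S_{J\cdot\omega}=JS_\omega J^*$. Since $\phi_n(0)=0$, it follows that
\begin{equation}\label{eqn:natural}
A_{n,J\cdot\omega}=JA_{n,\omega}J^*.
\end{equation}
Thus the formula
\[
H_n(\omega,s)=(1-s)\,\omega+s\,A_{n,\omega}\cdot\omega
\]
commutes with pullbacks. By Lemma~\ref{lem:common}, it defines a homotopy of $\MM{\Hil}{2}$ starting at the identity.

\smallskip
\noindent{\it Step 2 (Convergence).}
Write $A=A_{n,\omega}$ and $R=(I-A)S_\omega(I-A)$. From the identity
\[
\omega-A\cdot\omega=\big((I-A)\otimes I\otimes I\big)\omega+\big(A\otimes(I-A)\otimes I\big)\omega
\]
we obtain
\[
\|\omega-A\cdot\omega\|^2\le2\|T_1(I-A)\|_{\mathrm{HS}}^2+2\|T_2(I-A)\|_{\mathrm{HS}}^2=2\tr R.
\]
By the functional calculus, $0\le R\le S_\omega$ and $\|R\|\le2c_\omega/n$. So, for every orthogonal projection $Q$ of finite rank,
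\[
\tr R\le\frac{2c_\omega}{n}\operatorname{rank}Q+\tr\big((I-Q)S_\omega(I-Q)\big).
\]
Now let $\omega_j\to\omega$ and $n_j\to\infty$. The corresponding operators satisfy $\limsup_j\tr R_j\le\tr((I-Q)S_\omega(I-Q))$, and the right side is arbitrarily small for suitable $Q$. Together with Lemma~\ref{lem:common}, this proves \eqref{eqn:converge}.

\smallskip
\noindent{\it Step 3 (The Map $\alpha_n$).}
Since $A=A_{n,\omega}$ is positive and has rank less than $n$, there is a linear map $f:\R^n\to L$ with $ff^*=A$. If $\tilde f$ is another such map, then $f^*g\mapsto\tilde f^*g$ is an isometry between subspaces of $\R^n$. Hence $\tilde f^*=Of^*$ for some $O\in\mathrm O(n)$. Let $F=(fe_1,\dots,fe_n):\Omega\to\R^n$, and define
\[
\alpha_n(\omega)=[F_*\mu,\ f^*\cdot\omega]\in C_n/\mathrm O(n).
\]
Replacing $f$ by $\tilde f$ replaces $F$ by $OF$ and $f^*\cdot\omega$ by $O\cdot(f^*\cdot\omega)$, so the orbit is well defined. By \eqref{eqn:natural}, we may use $Jf$ for the pullback $J\cdot\omega$, and this gives the same pair.

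To check continuity, let $\omega_j\to\omega$, and choose $f_j$ with $f_jf_j^*=A_{n,\omega_j}$. Let $Q$ be the projection onto the range of $A$. Then
\[
\|(I-Q)f_j\|^2=\|(I-Q)A_{n,\omega_j}(I-Q)\|\to0,
\]
while $Qf_j$ is bounded in a finite-dimensional space. Thus every subsequence of $(f_j)$ has a further subsequence converging in norm to some $f$, and $ff^*=A$. Along it, $F_j\to F$ in $L^2$ and $f_j^*\cdot\omega_j\to f^*\cdot\omega$. Therefore $\alpha_n(\omega_j)\to\alpha_n(\omega)$.

\smallskip
\noindent{\it Step 4 (The Map $\beta_n$).}
Regard $B=\sum_{i,k}e_i\otimes e_k\otimes B_{ik}$ as the kernel $B(u,v)=\sum_{i,k}u_iv_kB_{ik}$ on $\R^n$, and let $\beta_n(\nu,B)$ be the class of the network $(\R^n,B,\nu)$. This class depends only on the orbit of $(\nu,B)$. If $F=(fe_1,\dots,fe_n)$ is any random vector with law $\nu$, then the pullback of $B$ by $F$ is $f\cdot B$. Realizing a convergent sequence in $\mathcal P_2(\R^n)$ by random vectors that converge in $L^2$, we see that $\beta_n$ is continuous. Finally, $\beta_n\alpha_n(\omega)$ is represented by
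\[
f\cdot(f^*\cdot\omega)=A_{n,\omega}\cdot\omega=H_n(\omega,1).\qedhere
\]
\end{proof}

\subsection{General Targets}

A truncated kernel will not usually take values in $Z$. We repair this by replacing each value with a random nearby point of $Z$, storing the randomness in an extra coordinate of the node.

\begin{proposition}\label{prop:AR}
For every separable metric space $Z$ and every $p<\infty$, the space $\MZp$ is an AR.
\end{proposition}

\begin{proof}
Fix $z_0\in Z$ and a dense sequence $(z_k)_{k\ge1}$. The map
\[
\iota(z)=\Big(d_Z(z,z_0)^{p/2},\ \big(2^{-k}\min\{1,d_Z(z,z_k)\}\big)_{k\ge1}\Big)
\]
is a topological embedding of $Z$ in $\Hil=\ell^2$, and $d_Z(z,z_0)^p\le\|\iota(z)\|^2\le1+d_Z(z,z_0)^p$. Lemma~\ref{lem:target}, applied to $\iota$ and to its inverse, shows that $\MZp$ is homeomorphic to $\MM{\iota(Z)}{2}$. So we may assume that $Z\subset\Hil$ and $p=2$.

For $n\ge1$ and $h\in\Hil$, consider the weights
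\[
w_k(h)=2^{-k}\big(\operatorname{dist}(h,Z)+1/n-\|h-z_k\|\big)_+ .
\]
They are continuous, at most $2^{-k}/n$, and not all zero. Hence the numbers $\sigma_k(h)=\sum_{i\le k}w_i(h)/\sum_iw_i(h)$ are continuous in $h$. For $u\in[0,1)$, put $r_n(h,u)=z_k$ when $\sigma_{k-1}(h)\le u<\sigma_k(h)$. This is a Borel map into $Z$, and
\begin{equation}\label{eqn:rounding}
\|r_n(h,u)-h\|\le\operatorname{dist}(h,Z)+1/n.
\end{equation}
If $h_j\to h$ and $u$ is not one of the numbers $\sigma_k(h)$, then $r_n(h_j,u)=r_n(h,u)$ for large $j$. Thus $h\mapsto r_n(h,\cdot)$ is a continuous map $\Hil\to L^2([0,1);Z)$, and it has linear growth by \eqref{eqn:rounding}.

Let $\alpha_n:\MM{Z}{2}\to\MM{\Hil}{2}$ be the inclusion. Let $\beta_n$ send an $\Hil$-valued kernel $\omega$ on $\Omega$ to the $Z$-valued kernel
\[
\big((x,u),(x',u')\big)\mapsto r_n(\omega(x,x'),u)
\]
on $\Omega\times[0,1)$, with the product measure. It is continuous by Lemmas~\ref{lem:common} and~\ref{lem:target}. For $Z$-valued $\omega$, let $H_n(\omega,s)$ be the kernel on $\Omega\times[0,1)^2$ given by
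\[
\big((x,u,v),(x',u',v')\big)\mapsto
\begin{cases}r_n(\omega(x,x'),u)&v<s,\\ \omega(x,x')&v\ge s.\end{cases}
\]
This is a homotopy from the identity to $\beta_n\alpha_n$. By \eqref{eqn:rounding}, it moves each network by at most $1/n$, so \eqref{eqn:converge} holds. The result follows from Proposition~\ref{prop:hilbert} and Lemma~\ref{lem:hanner}.
\end{proof}

\subsection{Recognizing the Hilbert Space}

\begin{proposition}\label{prop:l2}
Let $p<\infty$, and suppose that $Z$ has at least two points. Then $\MZp$ is homeomorphic to $\ell^2$ if and only if $Z$ is completely metrizable.
\end{proposition}

\begin{proof}
The one-point networks form an isometric copy of $Z$ in $(\MZp,\dd)$. This copy is closed. Indeed, if $\dd(z_j,X)=D_p(z_j,\omega_X)\to0$, then a subsequence of $(z_j)$ converges to $\omega_X(x,x')$ for almost every $(x,x')$, so $\omega_X$ is almost everywhere constant. This proves necessity.

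Conversely, let $\rho\le1$ be a complete metric inducing the topology of $Z$. Then $d_Z+\rho$ is also such a complete metric, apart from the bound. By Lemma~\ref{lem:target}, replacing $d_Z$ with $d_Z+\rho$ does not change the topology of $\MZp$. So $\MZp$ is a separable, completely metrizable AR, and it remains to construct the maps of Lemma~\ref{lem:dap}. We do this by overwriting a small part of the network with a Hadamard matrix.

Fix $a\ne b$ in $Z$. For a network $X$ and $t\in(0,1]$, set
\[
s=s(X,t)=\Big(\frac{t}{1+\dd(X,a)+d_Z(a,b)}\Big)^p .
\]
Let $\Pi_m(X,t)$ be the network on $X\times[0,1]\times\mathbb F_2^m$, with uniform measures on the new factors, whose kernel is
\[
\big((x,v,w),(x',v',w')\big)\mapsto
\begin{cases}
a&v<s\text{ and }w\cdot w'=0,\\
b&v<s\text{ and }w\cdot w'=1,\\
\omega_X(x,x')&v\ge s.
\end{cases}
\]
The map $\Pi_m$ is continuous by Lemma~\ref{lem:common}, and $\dd(\Pi_m(X,t),X)\le s^{1/p}(\dd(X,a)+d_Z(a,b))\le t$.

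Suppose that $\Pi_{m_j}(X_j,t_j)$ converges, with $m_j\to\infty$ and $\inf t_j>0$. Then $(X_j)$ is bounded, so the numbers $s_j=s(X_j,t_j)$ are bounded away from zero. Pull the kernels back to one space $\Omega$, where they become $\eta_j\to\eta$ in $L^p$. Choose a continuous $\theta:Z\to[-1,1]$ with $\theta(a)=1$ and $\theta(b)=-1$. Then $\theta\circ\eta_j\to\theta\circ\eta$ in $L^2(\Omega^2)$.

Let $\chi_j$ be the pullback to $\Omega$ of the kernel $\mathbf 1_{v<s_j}(-1)^{w\cdot w'}$. By orthogonality of characters, the integral operator with kernel $\chi_j$ has norm at most $2^{-m_j/2}$. Hence $\langle\chi_j,g\otimes g'\rangle\to0$ for all $g,g'\in L^2(\Omega)$. Since $|\chi_j|\le1$, it follows that $\chi_j\to0$ weakly in $L^2(\Omega^2)$. Therefore $s_j=\langle\chi_j,\theta\circ\eta_j\rangle\to0$, a contradiction.
\end{proof}

\section{The Space of Metric Measure Spaces}\label{sec:mm}

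A \define{metric measure space} is a complete separable metric space with a fully supported Borel probability measure. Let $\XX$ be the set of these spaces up to measure-preserving isometry, with the topology of Gromov's box distance. For $p<\infty$, let $\XX_p\subset\MM{\R}{p}$ consist of those whose metric lies in $L^p$, with the GW $p$-distance.

\begin{theorem}\label{thm:mm}
The space $\XX$ and the spaces $\XX_p$, for $1\le p<\infty$, are homeomorphic to $\ell^2$.
\end{theorem}

Let $\R_b$ denote the real line with the metric $\min\{1,|s-t|\}$. The box topology agrees with the Gromov-weak topology \citep{lohr}. The latter is Polish and is induced by $\GW_1^{\R_b}$, which is half the modified Eurandom metric \citep[Theorem 1 and Section 10]{gpw}. Thus $\XX$ is a subspace of $\MM{\R_b}{1}$. Convergence in $L^1(\Omega^2;\R_b)$ is convergence in measure.

\begin{proof}
Let $(M,A)$ denote either $(\XX,\MM{\R_b}{1})$ or $(\XX_p,\MM{\R}{p})$, and let $D$ be the corresponding distance between kernels. By Proposition~\ref{prop:AR}, $A$ is an AR.

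Since $\XX$ is Polish, it is a $G_\delta$ subset of $\MM{\R_b}{1}$. Its preimage under the continuous map $\MM{\R}{p}\to\MM{\R_b}{1}$ is $\XX_p$, which is therefore a $G_\delta$ subset of a complete separable space. So $M$ is Polish in both cases.

Next we show that $M$ is an AR. For a real kernel $\omega$ on $(\Omega,\mu)$, put $\omega^{[n]}=\min\{n,\omega_+\}$ and
\[
\rho_n\omega(x,x')=\big\|\omega^{[n]}(x,\cdot)-\omega^{[n]}(x',\cdot)\big\|_{L^n(\mu)}.
\]
This kernel is the pullback of the metric of the separable Banach space $L^n(\mu)$, and it is bounded by $n$. So it represents a point of $M$. The construction commutes with pullbacks, and
\[
\|\rho_n\omega-\rho_n\tilde\omega\|_{L^n}\le2\|\omega^{[n]}-\tilde\omega^{[n]}\|_{L^n}.
\]
Hence it takes sequences converging in measure to sequences converging in every $L^p$, and it defines a continuous map $\beta_n:A\to M$. Let $\alpha_n:M\to A$ be the inclusion.

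If $(X,d,\mu)$ is a metric measure space, then $\rho_nd\le d$ by the triangle inequality. Moreover, $\rho_nd$ is nondecreasing in $n$, since this is true both of the integrand $|d^{[n]}(x,\cdot)-d^{[n]}(x',\cdot)|$ and of the $L^n$ norm. The limit is $d$. Indeed, for $N\ge d(x,x')$, the continuous function $|d^{[N]}(x,\cdot)-d^{[N]}(x',\cdot)|$ takes the value $d(x,x')$ at $x$, and its $L^n$ norms tend to its supremum because $\mu$ has full support.

Put $H_n(d,s)=(1-s)d+s\rho_nd$. This is a continuous pseudometric on $X$, bounded by $d$, so it represents a point of $M$. Thus $H_n$ is a homotopy in $M$ from the identity to $\beta_n\alpha_n$. Let $d_j\to d$ in a common realization, and let $n_j\to\infty$. Once $n_j\ge N$, we have $\rho_Nd_j\le H_{n_j}(d_j,s_j)\le d_j$. Therefore
\[
\limsup_jD\big(H_{n_j}(d_j,s_j),d_j\big)\le D(\rho_Nd,d),
\]
and the right side tends to zero as $N\to\infty$. This is \eqref{eqn:converge}, so $M$ is an AR by Lemma~\ref{lem:hanner}.

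Finally, let $\Pi_m(X,t)$ be $X\times\{1,\dots,m\}$, with the uniform measure on the second factor and the metric $d(x,x')+t\mathbf 1_{i\ne i'}$. This is continuous in $(X,t)$ and within distance $t$ of $X$. The pairs at distance less than $t$ have measure at most $1/m$. So a limit of $\Pi_{m_j}(X_j,t_j)$, with $m_j\to\infty$ and $t_j\ge t_0>0$, would have $d\ge t_0$ almost everywhere. This is impossible in a metric measure space, where balls have positive measure. Lemma~\ref{lem:dap} completes the proof.
\end{proof}

\section{The Case $p=\infty$}\label{sec:infty}

Throughout this section, $\dd=2\,\GW^Z_\infty$. A \define{continuum} is a nonempty compact connected metric space, and a metric space is \define{proper} if its closed bounded subsets are compact.

\subsection{Failure of Local Contractibility}

A space is \define{locally contractible} if every neighborhood $U$ of a point contains a neighborhood of that point which is contractible within $U$.

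\begin{theorem}\label{thm:wild}
If $Z$ has a non-isolated point, then $\MZi$ is not locally contractible.
\end{theorem}

We will build a network out of longer and longer directed cycles, each carrying slowly varying labels. Shifting the labels by one step along a long cycle gives a very small loop. The supremum distance sees each cycle however little mass it has, and this prevents the loop from being contracted nearby.

\begin{proof}
Suppose that $\MZi$ is locally contractible. Let $z$ be a non-isolated point of $Z$. Choose $a,b\in Z$ and $\kappa>0$ such that $z,a,b$ are at mutual distances greater than $5\kappa$. By local contractibility at $z$, some point $z'\ne z$ of $Z$ is joined to $z$ by a path in the open $\kappa$-ball of $\MZi$ about $z$. Put $r=d_Z(z,z')<\kappa$. Traversing this path forward and back, we get a loop $(Y_\theta)_{\theta\in\R/\mathbb Z}$ in that ball with $Y_0=z$ and $Y_\theta=z'$ for $\theta\in[1/3,2/3]$.

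\smallskip
\noindent{\it Step 1 (The Network).}
Let $V$ be the disjoint union of the cycles $\Zq$ over all odd primes $q$. Give $V$ a fully supported probability measure that is uniform on each cycle. Define a kernel $c$ on $V$ by $c(v,v)=z$, $c(v,v+1)=a$, and $c=b$ on all other pairs. Form a network $X$ by replacing each vertex $i\in\Zq$ with a copy of $Y_{i/q}$, scaled to have the mass of that vertex. The kernel of $X$ is that of $Y_{i/q}$ within each copy, and is given by $c$ between different copies. Let $U$ be the open ball of radius $r/2$ about $X$.

\smallskip
\noindent{\it Step 2 (Reading Off the Labels).}
The kernel $\omega'$ of any $X'\in U$ is almost everywhere within $2\kappa$ of $\{z,a,b\}$. Let $\bar\omega'$ be obtained by rounding it to the nearest of these points. Any two networks in $U$ are at distance less than $\kappa$, so their rounded kernels agree under an optimal coupling. In particular, after pulling back to an optimal coupling with $X$, we may assume that there is a measure-preserving map $\lambda':X'\to V$ with $\bar\omega'=(\lambda')^*c$ almost everywhere. For $i\in\Zq$, let $m_i'$ be the average of $d_Z(\omega',z)$ over $(\lambda')^{-1}(i)\times(\lambda')^{-1}(i)$.

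Let $(X'',\lambda'')$ be another such pair, and pull both back to an optimal coupling of $X'$ and $X''$. There $(\lambda')^*c=(\lambda'')^*c$ almost everywhere. So any two atoms $(v_1,w_1)$ and $(v_2,w_2)$ of the joint law of $(\lambda',\lambda'')$ satisfy $c(v_1,v_2)=c(w_1,w_2)$. Since $c$ equals $z$ exactly on the diagonal, these atoms form the graph of a bijection of $V$ that preserves $c$. The cycles have distinct lengths, so this bijection rotates each of them. Thus, for each $q$, there is $k\in\Zq$ with
\[
\max_{i\in\Zq}|m_i'-m''_{i+k}|\le\dd(X',X'').
\]
It follows that $\Phi_q(X')=[(m_i')_{i\in\Zq}]$ is a well-defined continuous map $U\to\R^q/\Zq$, where $\Zq$ acts by cyclic shifts.

The vector $m$ belonging to $X$ has an entry equal to $0$ and an entry equal to $r$. By the last inequality, $\Phi_q$ takes its values in $N_q/\Zq$, where $N_q$ is the set of nonconstant vectors. As $q$ is prime, $\Zq$ acts freely on $N_q$. Hence $N_q\to N_q/\Zq$ is a covering map.

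\smallskip
\noindent{\it Step 3 (Small Essential Loops).}
For $\theta\in[0,1]$, let $\gamma_q(\theta)$ be obtained from $X$ by replacing $Y_{i/q}$ with $Y_{(i+\theta)/q}$ for each $i\in\Zq$, leaving the other cycles alone. Coupling corresponding copies shows that $\gamma_q$ is continuous, and that $\gamma_q\to X$ uniformly as $q\to\infty$. A rotation of $\Zq$ identifies $\gamma_q(1)$ with $\gamma_q(0)=X$, so $\gamma_q$ is a loop. For large $q$ it lies in $U$, and $\Phi_q\circ\gamma_q$ lifts to a path in $N_q$ from $m$ to the shift of $m$ by one step. This path is not closed, so $\gamma_q$ is not null-homotopic in $U$. This contradicts local contractibility at $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p<\infty$, apply Propositions~\ref{prop:AR} and~\ref{prop:l2}. Let $p=\infty$. If $Z$ has a non-isolated point, then $\MZi$ is not an AR by Theorem~\ref{thm:wild}. Otherwise each $z\in Z$ is isolated in $\MZi$, because $\dd(z,X)=\operatorname{ess\,sup}d_Z(z,\omega_X)$. Then $\MZi$ is disconnected, and again is not an AR. In particular, it is not homeomorphic to $\ell^2$.
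\end{proof}

\subsection{Path-Connectedness}

\begin{theorem}\label{thm:path}
Let $Z$ be proper. Then $\MZi$ is path-connected if and only if every bounded subset of $Z$ is contained in a continuum in $Z$. In particular, for compact $Z$, the space $\MZi$ is path-connected if and only if $Z$ is connected.
\end{theorem}

The space $Z$ need not contain any arcs, so we cannot move individual kernel values continuously. Instead we move measures. If there is already some mass all along a chain of short steps, then shifting a little of it by one step carries mass from one end of the chain to the other at small $\infty$-Wasserstein cost. The following definition supplies such chains at every scale.

\begin{definition}[Sink]\label{def:sink}
A point $a$ of a metric space $(Y,d_Y)$ is a \define{sink} if there is a function $\tau:Y\to[0,1]$ with $\tau(a)=0$ and the following property. For every $\epsilon>0$, there are $\delta\in(0,1)$ and a map $P:Y\to Y$ such that, for all $y$,
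\[
d_Y(P(y),y)\le\epsilon,\qquad
\begin{cases}P(y)=a&\text{if }\tau(y)\le\delta,\\ \tau(P(y))\le\tau(y)-\delta&\text{if }\tau(y)>\delta.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:pump}
If $a$ and $b$ are sinks of $Y$, then $\delta_a$ and $\delta_b$ are joined by a $\mathrm W_\infty$-continuous path of probability measures, all carried by one countable subset of $Y$.
\end{lemma}

\begin{proof}
List as $P_1,P_2,\dots$ maps given by Definition~\ref{def:sink}, for both sinks and for $\epsilon=1,\frac12,\frac13,\dots$. Define the probability measure
\[
m=\frac13\sum_{k\ge0}\ \sum_{i_1,\dots,i_k\ge1}4^{-(i_1+\dots+i_k)}(P_{i_1}\circ\dots\circ P_{i_k})_*(\delta_a+\delta_b).
\]
It is carried by a countable set, and $(P_i)_*m\le4^im$ for every $i$. By symmetry, it is enough to join $\delta_a$ to $m$. Let $\tau$ be the function belonging to $a$. For $t\in[0,2]$, put
\[
g_t=\min\{1,(t-\tau)_+\},\qquad \nu_t=g_tm+\Big(1-\int g_t\,dm\Big)\delta_a.
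\]
Then $\nu_0=\delta_a$, $\nu_2=m$, and $\nu_t(\{a\})\ge m(\{a\})$ for all $t$.

Fix $\epsilon=1/n$, with its $\delta$ and $P$, and take $C\ge1$ with $P_*m\le Cm$. Let $N=\lceil1/\delta\rceil$, so that $P^N$ is constantly equal to $a$. We claim that $\mathrm W_\infty(\nu_s,\nu_t)\le\epsilon$ whenever $0\le t-s\le\delta/(2NC^N)$. Set
\[
\sigma=(g_t-g_s)m,\qquad\Sigma=\sum_{k=0}^{N-1}(P^k)_*\sigma .
\]
The sum telescopes to give
\[
\Sigma-P_*\Sigma=\sigma-\sigma(Y)\delta_a=\nu_t-\nu_s.
\]
Since $0\le\sigma\le(t-s)m$, we have $P_*\Sigma\le(t-s)NC^Nm\le\frac\delta2m$. Since $\sigma$ is carried by $\{\tau<t\}$, the measure $P_*\Sigma$ is carried by $\{a\}\cup\{\tau\le t-\delta\}$. On this set $\nu_s\ge\frac\delta2m$, because $t-s\le\delta/2$. Hence $P_*\Sigma\le\nu_s$, and
\[
(\id,\id)_*(\nu_s-P_*\Sigma)+(P,\id)_*\Sigma
\]
is a coupling of $\nu_s$ and $\nu_t$. It moves no point farther than $\epsilon$, which proves the claim.
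\end{proof}

\begin{lemma}\label{lem:whitney}
Every point $z$ of a continuum $K$ is a sink. Moreover, $\delta$ can be chosen independently of $z$, and the corresponding $\tau(z,y)$ and $P(z,y)$ can be chosen to be Borel on $K\times K$.
\end{lemma}

\begin{proof}
We use three standard facts about the space of subcontinua of $K$ with the Hausdorff metric \citep{in}. It is compact. It carries a Whitney map $w$, that is, a continuous function into $[0,1]$ that vanishes on singletons and is strictly increasing under inclusion. Finally, any two nested subcontinua are joined by an increasing path of subcontinua.

By compactness, for each $\epsilon>0$ there is $\delta\in(0,1)$ such that subcontinua $A\subset B$ with $w(B)-w(A)\le\delta$ are at Hausdorff distance at most $\epsilon$. Define
\[
\tau(z,y)=\min\{w(B): B\text{ is a subcontinuum containing }z\text{ and }y\}.
\]
This function is lower semicontinuous and vanishes on the diagonal. Let $B$ attain the minimum. If $\tau(z,y)\le\delta$, then taking $A=\{z\}$ gives $d_K(y,z)\le\epsilon$, and we set $P(z,y)=z$. Otherwise, an increasing path from $\{z\}$ to $B$ passes through some $A$ with $w(A)=w(B)-\delta$. Hence the compact set
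\[
\{y'\in K: d_K(y,y')\le\epsilon,\ \tau(z,y')\le\tau(z,y)-\delta\}
\]
is nonempty. These sets are the sections of a Borel subset of $K^3$. A Borel set with compact sections has a Borel uniformization \citep[Theorem 18.18]{kechris}, and this provides $P(z,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Suppose that $\MZi$ is path-connected. The essential range of a kernel is a compact subset of $Z$, and it is a $1$-Lipschitz function of the network for the Hausdorff metric. Each nonempty compact $K\subset Z$ arises in this way, from the kernel $(x,x')\mapsto x$ and a fully supported measure on $K$. So there is a continuous path of compact sets $K_t$ from a singleton $\{z\}$ to $K$. The union of the $K_t$ is compact. If it is partitioned into compact sets $E\ni z$ and $E'$, then $\{t:K_t\subset E\}$ is open and closed, so $E'$ is empty. The union is therefore a continuum containing $K$.

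Conversely, take any two networks. We may represent them by kernels $\omega_0,\omega_1$ on one space $(\Omega,\mu)$, with values in a continuum $K\subset Z$. Let $Y$ be the set of Borel maps $\Omega^2\to K$, with the supremum metric. Every $\omega\in Y$ is a sink. Indeed, with the notation of Lemma~\ref{lem:whitney}, Definition~\ref{def:sink} is satisfied by
\[
\xi\mapsto\sup_{e\in\Omega^2}\tau(\omega(e),\xi(e))\qquad\text{and}\qquad\xi\mapsto P(\omega(\cdot),\xi(\cdot)).
\]
Lemma~\ref{lem:pump} gives a path $\nu_t$ from $\delta_{\omega_0}$ to $\delta_{\omega_1}$, carried by a countable set $E\subset Y$. Let $X_t$ be the network on $(\Omega\times E,\mu\otimes\nu_t)$ with kernel
\[
\big((x,\xi),(x',\xi')\big)\mapsto\xi(x,x').
\]
Using the diagonal coupling on $\Omega$, we get $\dd(X_s,X_t)\le\mathrm W_\infty(\nu_s,\nu_t)$. Thus $X_t$ is a path between the given networks.
\end{proof}

Without properness, even a contractible target can give a disconnected space.

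\begin{example}\label{ex:line}
The space $Z=\R_b$ is complete, separable and contractible. It is bounded, so every real kernel defines a $(Z,\infty)$-network. If $\dd(X,Y)<1$, then $\omega_X$ is essentially bounded in the usual sense if and only if $\omega_Y$ is. The networks with essentially bounded kernels therefore form an open and closed subset of $\MZi$. It contains the one-point networks, but not the kernel $(x,x')\mapsto x$ on $\R$ with a Gaussian measure. Hence $\MZi$ is disconnected.
\end{example}

\subsection{Contractibility}

A space $Z$ is \define{pseudo-contractible} if there are a continuum $T$, points $a,b\in T$ and a continuous map $F:Z\times T\to Z$ such that $F(\cdot,a)$ is the identity and $F(\cdot,b)$ is constant; see \citet{illanes}. Contractibility is the case $T=[0,1]$.

\begin{theorem}\label{thm:pseudo}
If $Z$ is proper and pseudo-contractible, then $\MZi$ is contractible.
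\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:pump} and~\ref{lem:whitney}, there is a $\mathrm W_\infty$-continuous path $\nu_t$ of measures on $T$ from $\delta_a$ to $\delta_b$. Let $H(X,t)$ be the network on $(X\times T,\mu_X\otimes\nu_t)$ with kernel
\[
\big((x,u),(x',u')\big)\mapsto F(\omega_X(x,x'),u).
\]
At one end of the path this is $X$, and at the other it is a fixed one-point network. On a bounded subset of $\MZi$, all kernels take their values almost everywhere in one compact set $K$, and $F$ is bounded and uniformly continuous on $K\times T$. Taking the product of optimal couplings of $X$ with $X'$ and of $\nu_t$ with $\nu_{t'}$ now shows that $H$ is well defined and continuous.
\end{proof}

\begin{example}\label{ex:spiral}
The following is a version of W.~Kuperberg's example of a pseudo-contractible continuum that is not contractible. In $\mathbb C\times\R$, let
\[
Z=\{(e^{is},e^{-s}):s\ge0\}\cup\{(w,0):|w|\le1\}.
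\]
This is a spiral accumulating on the boundary of a disk. It is a continuum, and no path joins the spiral to the disk. It is closed under coordinatewise multiplication and contains $(1,1)$ and $(0,0)$. So multiplication $Z\times Z\to Z$ is a pseudo-contraction, with $T=Z$. By Theorem~\ref{thm:pseudo}, $\MZi$ is contractible, although $Z$ is not path-connected.
\end{example}

\section{Discussion}\label{sec:discussion}

For finite $p$ and Polish $Z$ with at least two points, the topology of $\MZp$ retains no information about $Z$ or $p$. Differences between these spaces must be sought in their metric geometry, as in \citet{bmnn2}. We close with the topological problems that remain.

\smallskip
\noindent{\it Contractibility at $p=\infty$.} Examples~\ref{ex:line} and~\ref{ex:spiral} show that contractibility of $Z$ is neither sufficient nor necessary for that of $\MZi$. For compact $Z$, we have shown that pseudo-contractibility is sufficient and that connectedness is necessary. We have not closed the gap between these conditions. We also have no criterion for path-connectedness when $Z$ is not proper.

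\begin{question}
Is $\MZi$ contractible when $Z$ is a circle?
\end{question}

\smallskip
\noindent{\it Targets that are not Polish.} When $Z$ is not completely metrizable and $p<\infty$, Theorem~\ref{thm:main} shows that $\MZp$ is an AR other than $\ell^2$. It would be interesting to know how its homeomorphism type depends on the Borel complexity of $Z$.

\appendix

\section{Proofs of Technical Results}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:hanner}}

Write $h_n=\beta_n\alpha_n$. Since $A_n$ is an AR, $h_n\circ u$ extends to the ambient space whenever $u$ is a continuous map into $M$ from a closed subset of a metric space.

Let $B$ be a nonempty closed subset of a metric space $Y$, and let $f:B\to M$ be continuous. Choose extensions $g_n:Y\to M$ of $h_nf$. Define a map $u_n$ on $(Y\times\{0,1\})\cup(B\times[0,1])$ as follows. It is $g_n$ on $Y\times\{0\}$ and $g_{n+1}$ on $Y\times\{1\}$. On $B\times[0,1]$, it runs backward along $H_n(f,\cdot)$ and then forward along $H_{n+1}(f,\cdot)$. Extend $h_nu_n$ to $Y\times[0,1]$. Preceding this extension by $H_n(g_n,\cdot)$ and following it by the reverse of $H_n(g_{n+1},\cdot)$ gives a homotopy from $g_n$ to $g_{n+1}$. Together these homotopies form a continuous map $G:Y\times[1,\infty)\to M$.

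For $b\in B$ and $t\in[n,n+1]$, the point $G(b,t)$ has the form $H_n(H_{n'}(f(b),s'),s)$ with $n'\in\{n,n+1\}$. Two applications of \eqref{eqn:converge} give
\begin{equation}\label{eqn:G}
G(b_j,t_j)\to f(b)\quad\text{whenever }b_j\to b\text{ in }B\text{ and }t_j\to\infty.
\end{equation}
Let $W$ be the set of pairs $(y,t)$ for which some $b\in B$ satisfies $d_Y(y,b)<1/t$ and $d_M(G(y,t),G(b,t))<1/t$. It is open and contains $B\times[1,\infty)$. Hence $V_n=\{y:\{y\}\times[1,n+1]\subset W\}$ is an open neighborhood of $B$, and it lies within distance $1/(n+1)$ of $B$. Choose continuous $\lambda_n:Y\to[0,1]$ equal to $1$ on $B$ and to $0$ outside $V_n$, and put $\tau=1+\sum_{n\ge1}\lambda_n$.

On $Y\setminus B$ this sum is locally finite, so $\tau$ is continuous there. Also $\tau(y)\to\infty$ as $y$ tends to a point of $B$. If $y\notin B$ and $n$ is the largest index with $\lambda_n(y)>0$, then $\tau(y)\le n+1$ and $y\in V_n$. So $(y,\tau(y))\in W$ whenever $\tau(y)>1$. By \eqref{eqn:G}, the map equal to $f$ on $B$ and to $G(y,\tau(y))$ elsewhere is continuous. \qed

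\subsection{Proof of Lemma~\ref{lem:dap}}

We verify Toru\'nczyk's condition for an open cover $\mathcal U$ and maps $f_k:K_k\to M$. The function
\[
\epsilon(x)=\tfrac12\min\Big\{1,\sup_{U\in\mathcal U}\dd(x,M\setminus U)\Big\}
\]
is positive and $1$-Lipschitz, and the ball of radius $\epsilon(x)$ about $x$ lies in a member of $\mathcal U$. Put $t_k=\frac12\epsilon\circ f_k$ and $g_k=\Pi_{m_k}(f_k,t_k)$, where $m_k\ge k$ is still to be chosen. By the first hypothesis, $g_k$ is $\mathcal U$-close to $f_k$.

The function $t_k$ is bounded away from zero on $K_k$. By the second hypothesis, $g_k(K_k)$ misses any given compact set once $m_k$ is large. So we can choose the $m_k$ inductively to make the compact sets $g_k(K_k)$ pairwise disjoint.

If this family were not locally finite, there would be $k_j\to\infty$ and $q_j\in K_{k_j}$ with $g_{k_j}(q_j)$ converging to some $y$. Since $\epsilon\circ g_k\le\epsilon\circ f_k+t_k=3t_k$, we would have $\liminf_jt_{k_j}(q_j)\ge\epsilon(y)/3>0$, contrary to the second hypothesis. A locally finite family of disjoint closed sets is discrete. \qed

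\subsection{Proof of Lemma~\ref{lem:orbit}}\label{app:orbit}

Let $\hat\nu$ be the characteristic function of $\nu$, and consider the map
\[
\nu\mapsto\Big(\hat\nu(\xi)e^{-|\xi|^2},\ \int|u|^2\,\nu(du)\Big)\in L^2(\R^n;\mathbb C)\times\R .
\]
It is affine and injective on $\mathcal P_2(\R^n)$. Convergence in $\mathcal P_2(\R^n)$ is weak convergence together with convergence of second moments, so the map is continuous by dominated convergence. Conversely, suppose that the images of $\nu_j$ converge to the image of $\nu$. Then the second moments converge, so $(\nu_j)$ is tight, and each weak limit point has characteristic function $\hat\nu$. Thus the map is an embedding. It identifies $C_n$ with an invariant convex subset of a Hilbert space on which $\mathrm O(n)$ acts continuously by linear isometries.

Consider an equivariant continuous map into $C_n$ from a closed invariant subset of a metrizable $\mathrm O(n)$-space. By Dugundji's theorem, it has a continuous extension $E$ with values in $C_n$. Average over Haar measure to get
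\[
\bar E(y)=\int_{\mathrm O(n)}O^{-1}E(Oy)\,dO .
\]
This is a continuous equivariant extension. It takes values in $C_n$, because a mixture of probability measures with uniformly bounded second moments lies in $\mathcal P_2(\R^n)$. Antonyan's theorem now shows that $C_n/\mathrm O(n)$ is an AR. \qed

\end{document}
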